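\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NNN}{\mathcal N}
\newcommand{\RRR}{\mathcal R}
\newcommand{\Cinf}{\mathcal C^\infty}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\inv}{^{-1}}
\newcommand{\spc}{^{\circ}}
\newcommand{\spsh}{^{\sharp}}
\newcommand{\tlb}{\tilde b}
\newcommand{\disc}{\bar\Delta}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ZQ}{/\!\!/}

\begin{document}

\title[The generalized Zariski-van Kampen theorem]
{A short proof of the generalized\\ Zariski-van Kampen theorem}
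\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Shimada's generalization of the
Zariski-van Kampen theorem. The problem is pulled back to a box in a
Euclidean space, where it is settled by bisection and the
Seifert-van Kampen theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All varieties in this paper are complex, irreducible and quasi-projective,
and their homotopy groups are taken in the classical topology.
Paths are composed from left to right.

Consider a dominant morphism $f:X\to Y$ of smooth varieties, with fibers
$F_y:=f\inv(y)$ and critical locus $\Sing(f)$. Fix a proper Zariski closed
subset $\Sigma\subset Y$ such that $X\spc:=f\inv(Y\spc)$ is a $\Cinf$ fiber
bundle over $Y\spc:=Y\setminus\Sigma$, and fix points $b\in Y\spc$ and
$\tlb\in F_b$. The problem is to find the kernel of the natural homomorphism
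$$
\iota_*:\pi_1(F_b,\tlb)\to\pi_1(X,\tlb).
$$
The classical answer, which goes back to~\cite{vK}, requires a cross-section
of $f$. Shimada~\cite{S10} replaced this requirement by a much weaker one.
He used the \emph{lifted monodromy}, that is, the right action
$g\mapsto g^\alpha$ of $\pi_1(X\spc,\tlb)$ on $\pi_1(F_b,\tlb)$, which exists
whether or not $f$ has a cross-section. His hypotheses are these:
\begin{itemize}
\item[(C1)] $\Sing(f)$ has codimension at least $2$ in $X$.
\item[(C2)] Outside a Zariski closed subset $\Xi_0\subset Y$ of codimension
at least $2$, all fibers of $f$ are non-empty and irreducible.
\item[(Z)] Over some subspace $Z\subset Y$ with $b\in Z$ and
$\pi_2(Z,b)\to\pi_2(Y,b)$ surjective, $f$ has a continuous cross-section
that passes through $\tlb$ and avoids $\Sing(f)$.
\end{itemize}

Under (C1) and (C2), there is a Zariski closed subset $\Xi\subset\Sigma$, of
codimension at least $2$ in $Y$, with the following property
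(see \S\ref{sec:proof}):
\begin{itemize}
\item[($\Xi$)] $\Sigma\spsh:=\Sigma\setminus\Xi$ is a smooth, possibly empty,
hypersurface of $Y\spsh:=Y\setminus\Xi$, and $F_y\setminus\Sing(f)$ is
non-empty and connected for all $y\in Y\spsh$.
\end{itemize}
We fix any such $\Xi$; the set called $\Xi$ in~\cite{S10} is one possible
choice. A \emph{leashed disc} $\rho$ around $\Sigma\spsh$ is a disc in
$Y\spsh$ that crosses $\Sigma\spsh$ once and transversely, together with a
path from its boundary to $b$ (Definition~\ref{def:lasso}). It lifts to a
leashed disc in $X\setminus\Sing(f)$ based at $\tlb$. Going around the lifted
disc gives an element $\lambda\in\pi_1(X\spc,\tlb)$, and we put
$$
N^{[\rho]}:=\gen{\,g\inv g^{\lambda}\mid g\in\pi_1(F_b,\tlb)\,}.
$$
This subgroup depends only on the isotopy class $[\rho]$ of $\rho$
(Proposition~\ref{prop:indep}). Our purpose is to give a short proof of the
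main theorem of~\cite{S10}.

\begin{theorem}[{Shimada \cite[Theorem 3.20]{S10}}]\label{thm:main}
Assume {\rm (C1)}, {\rm (C2)} and {\rm (Z)}. Then $\Ker(\iota_*)$ is the
subgroup $\NNN$ generated by the groups $N^{[\rho]}$, where $\rho$ runs
through the leashed discs around $\Sigma\spsh$.
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.1]{S10}}]\label{cor:main}
Under the same assumptions, let $\Gamma$ be the kernel of
$\pi_1(X\spc,\tlb)\to\pi_1(X,\tlb)$. Then $\Ker(\iota_*)$ equals
$$
\RRR:=\gen{\,g\inv g^\gamma\mid g\in\pi_1(F_b,\tlb),\ \gamma\in\Gamma\,},
$$
and the Zariski-van Kampen quotient
$\pi_1(F_b,\tlb)\ZQ\Gamma:=\pi_1(F_b,\tlb)/\RRR$ fits into an exact sequence
$$
1\to\pi_1(F_b,\tlb)\ZQ\Gamma\to\pi_1(X,\tlb)\to\pi_1(Y,b)\to1.
$$
\end{corollary}

The proof uses (Z) only through the surjectivity of
$f_*:\pi_2(X,\tlb)\to\pi_2(Y,b)$, so both statements hold under that
assumption in place of (Z).

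\medskip
The image of $\iota_*$ was determined by Nori~\cite[Lemma 1.5]{Nori}.
For an affine space $Y$, the kernel was treated by Shimada
in~\cite{S95,S03a,S03b}. Other extensions of the classical theorem, such
as~\cite{CL,EP,Hamm}, concern pencils or holomorphic functions, where the
base is a curve. The only earlier proof of Theorem~\ref{thm:main} in full
generality that we know is the one in~\cite{S10}. There, a three-dimensional
homotopy in $Y$ is made transverse to $\Sigma$, a Morse function is placed on
the curves that map to $\Sigma$, and the homotopy is lifted piece by piece.
The defects of the lift are recorded as ``free loop pairs of monodromy
relation type'' and are then reassembled in one fiber.

We do not lift this homotopy. Instead we observe the following. By Nori's
lemma, the fundamental group of the part of $X$ over a simply connected open
set is a quotient of the fundamental group of a general fiber. So, by the
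Seifert-van Kampen theorem, \emph{no new relation appears when two such open
sets are joined along a simply connected intersection}. If the base is a box
in $\R^n$, bisection then shows that all relations are local. In general, the
assumption on $\pi_2$ implies that each relation already holds in the
pull-back of $f$ to some box. This argument also dispenses with the
triviality of $f$ along $\Sigma\spsh$, which is condition ($\Xi3$)
of~\cite{S10}.

Several ingredients are borrowed, and we prove them for completeness.
Lemma~\ref{lem:nori} is Nori's lemma. Lemma~\ref{lem:local} is the classical
local computation, which also occurs in the proof of
\cite[Proposition-Definition 3.17]{S10}. The terminology of
Definition~\ref{def:lasso}, and the preliminary correction of a null-homotopy
by a sphere, come from~\cite{S10}. Lemma~\ref{lem:factor} is a device from
transversality theory \cite[Chapter~2, \S3]{GP}. What we add is
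Proposition~\ref{prop:box} and the reduction to it. That proposition is
similar in spirit to the gluing of quasifibrations by Dold and
Thom~\cite{DT}, and the bisection is the one familiar from Goursat's proof of
Cauchy's theorem.

\medskip
Section~\ref{sec:prelim} collects elementary facts on groups and on lassos.
Section~\ref{sec:fiber} proves a version of the theorem for submersions of
$\Cinf$-manifolds. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} and
Corollary~\ref{cor:main} by deleting the critical locus.

\medskip
{\bf Conventions and Notation}
\begin{itemize}
\item[(1)] $I$ stands for $[0,1]$, and $\disc$ for $\{z\in\C\mid |z|\le1\}$.
\item[(2)] Manifolds are of class $\Cinf$ and have no boundary. A closed
submanifold is one that is closed as a subset; it may be empty.
\item[(3)] A \emph{box} in $\R^n$ is a product of $n$ non-empty bounded open
intervals.
\end{itemize}

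\section{Zariski-van Kampen quotients and lassos}\label{sec:prelim}

For an automorphism $g\mapsto g^t$ of a group $G$, we put
$N(t):=\gen{\,g\inv g^t\mid g\in G\,}$.

\begin{lemma}\label{lem:group}
The subgroup $N(t)$ is normal in $G$. In the semi-direct product
$G\rtimes\gen{t}$, where $\gen{t}\cong\Z$ and $t\inv gt=g^t$, the normal
closure of $t$ meets $G$ exactly in $N(t)$.
\end{lemma}

\begin{proof}
Normality follows from
$h\inv(g\inv g^t)h=(gh)\inv(gh)^t\,(h\inv h^t)\inv$.
Each $g\inv g^t$ lies in the normal closure of $t$. Conversely,
$gt^k\mapsto gN(t)$ is a homomorphism $G\rtimes\gen t\to G/N(t)$ that kills
$t$, and its kernel meets $G$ in $N(t)$.
\end{proof}

Let $H$ be a closed submanifold of real codimension $2$ in a connected
manifold $M$, and let $x\in M\setminus H$.

\begin{definition}\label{def:lasso}
A \emph{leashed disc} around $H$ based at $x$ is a pair $\rho=(\delta,\eta)$
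of the following kind. The map $\delta:\disc\to M$ is continuous, satisfies
$\delta\inv(H)=\{0\}$, and is $\Cinf$ and transverse to $H$ near $0$. The path
$\eta$ runs in $M\setminus H$ from $\delta(1)$ to $x$. The \emph{lasso} of
$\rho$ is
$$
\lambda(\rho):=[\eta\inv\cdot\delta|_{\partial\disc}\cdot\eta]
\in\pi_1(M\setminus H,x).
$$
An \emph{isotopy} is a continuous family, parametrized by $I$, of leashed
discs based at~$x$.
\end{definition}

A submersion $w:M'\to M$ carries leashed discs around $w\inv(H)$ to leashed
discs around $H$. We also need the following standard facts.

\begin{lemma}\label{lem:lasso}
{\rm (1)} The complement $M\setminus H$ is connected. The homomorphism
$\pi_1(M\setminus H,x)\to\pi_1(M,x)$ is surjective, and its kernel is
generated by the lassos.

{\rm (2)} If $H$ is connected, this kernel is the normal closure of any one
lasso.
\end{lemma}

\begin{proof}
(1) A path in general position misses $H$. A null-homotopy in general position
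meets $H$ transversely in finitely many points, so its boundary is a product
of lassos. Every lasso is clearly trivial in $M$.

(2) By shrinking its disc, we see that a lasso is freely homotopic to the
boundary of a fiber of a tubular neighborhood of $H$. These fibers can be slid
along paths in $H$, so any two lassos are conjugate up to inversion.
\end{proof}

\section{Fundamental groups of differentiable fiber spaces}\label{sec:fiber}

In this section $X$ and $Y$ are connected manifolds, and $\Sigma\subset Y$ is
a closed submanifold of real codimension $2$.

\begin{definition}\label{def:adm}
A map $f:X\to Y$ is \emph{admissible} with respect to $\Sigma$ if it is a
surjective submersion with connected fibers, and is locally trivial over
$Y\spc:=Y\setminus\Sigma$.
\end{definition}

Let $f$ be admissible. We put $F_y:=f\inv(y)$, $\Theta:=f\inv(\Sigma)$ and
$X\spc:=X\setminus\Theta$. For a connected open subset $V\subset Y$, we put
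$X_V:=f\inv(V)$ and $X_V\spc:=X_V\setminus\Theta$. Since $f$ is an open
surjection with connected fibers, the inverse image of a connected set is
connected. In particular, $X_V$ and $X_V\spc$ are connected, and $X_V\to V$ is
admissible.

For $x\in X\spc$, every leashed disc $(\delta,\eta)$ around $\Sigma$ based at
$f(x)$ has a \emph{lift} based at $x$; that is, it is the image under $f$ of a
leashed disc around $\Theta$ based at $x$. Indeed, a local section of the
submersion $f$ lifts $\delta$ over a small disc about $0$, and the covering
homotopy property extends this lift over the remaining annulus. The bundle
$\eta^*X\spc\to I$ is trivial with connected fiber, so $\eta$ has a lift with
any prescribed end points.

We put
$$
G_x:=\pi_1(F_{f(x)},x)\qquad(x\in X\spc).
$$
A path $\alpha$ in $X\spc$ from $x$ to $x'$ is a section of the bundle
$E:=(f\circ\alpha)^*X\spc\to I$, and both end fibers are deformation retracts
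of $E$. For $g\in G_x$, let $g^\alpha$ be the element of $G_{x'}$ that equals
$\alpha\inv g\alpha$ in $\pi_1(E)$. We call the isomorphism $g\mapsto g^\alpha$
the \emph{transport} along $\alpha$. It depends only on the homotopy class of
$\alpha$, it is compatible with composition of paths, and for loops it is the
lifted monodromy. If $\alpha$ lies in $X_V\spc$, then $E$ maps to $X_V\spc$,
and hence
\begin{equation}\label{eq:conj}
g^\alpha=\alpha\inv g\alpha\quad\text{in }\pi_1(X_V\spc,x').
\end{equation}

For a leashed disc $\tilde\rho$ around $\Theta$ based at $x$, we write
$N(\tilde\rho):=N(\lambda(\tilde\rho))\subset G_x$. We shall compare two
normal subgroups of $G_x$:
$$
N_x:=\Bigl\langle\,\bigcup\nolimits_{\tilde\rho}N(\tilde\rho)\,\Bigr\rangle
\qquad\text{and}\qquad
K_x(V):=\Ker\bigl(G_x\to\pi_1(X_V,x)\bigr),
$$
the second being defined for $x\in X_V\spc$. If $\lambda$ is a lasso at $x$,
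then $\alpha\inv\lambda\alpha$ is a lasso at $x'$, and
$N(\lambda)^\alpha=N(\alpha\inv\lambda\alpha)$. Together with~\eqref{eq:conj},
this gives
\begin{equation}\label{eq:transport}
(N_x)^\alpha=N_{x'}\quad\text{and}\quad K_x(V)^\alpha=K_{x'}(V)
\end{equation}
for every path $\alpha$ in $X_V\spc$ from $x$ to $x'$.

\begin{theorem}\label{thm:top}
Let $f$ be admissible and let $x\in X\spc$. If
$f_*:\pi_2(X,x)\to\pi_2(Y,f(x))$ is surjective, then $K_x(Y)=N_x$.
\end{theorem}

We begin with the two classical lemmas.

\begin{lemma}\label{lem:nori}
The sequence $G_x\to\pi_1(X,x)\to\pi_1(Y,f(x))\to1$ is exact. In particular,
$G_x\to\pi_1(X_V,x)$ is surjective whenever $V\subset Y$ is open and simply
connected and $x\in X_V\spc$.
\end{lemma}

\begin{proof}
Both maps in $\pi_1(X\spc)\to\pi_1(Y\spc)\to\pi_1(Y)$ are surjective, so
$f_*$ is surjective. It clearly kills the image of $G_x$. By
Lemma~\ref{lem:lasso}(1), an element of $\Ker(f_*)$ comes from some
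$\alpha\in\pi_1(X\spc,x)$, and the image of $\alpha$ in $\pi_1(Y\spc)$ is a
product of lassos. These lift to lassos around $\Theta$, which are trivial in
$\pi_1(X,x)$. After dividing $\alpha$ by the product of the lifts, we may
assume that $\alpha$ is trivial in $\pi_1(Y\spc)$. Then $\alpha$ comes from
$G_x$, by the homotopy sequence of the bundle $X\spc\to Y\spc$. For the last
assertion, apply this to $X_V\to V$.
\end{proof}

We call an open subset $U\subset Y$ \emph{standard} if $(U,U\cap\Sigma)$ is
diffeomorphic to $(\R^m\times\C,\R^m\times\{0\})$, where $m=\dim Y-2$.

\begin{lemma}\label{lem:local}
Let $U$ be standard, and let $\tilde\rho$ be a leashed disc in $X_U$ around
$\Theta$ based at $x$. Then $K_x(U)=N(\tilde\rho)$.
\end{lemma}

\begin{proof}
Put $t:=\lambda(\tilde\rho)\in\pi_1(X_U\spc,x)$. We have
$\pi_2(U\setminus\Sigma)=0$, and the lasso $f_*(t)$ generates
$\pi_1(U\setminus\Sigma)\cong\Z$. The homotopy sequence of the bundle
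$X_U\spc\to U\setminus\Sigma$ and~\eqref{eq:conj} therefore give
$\pi_1(X_U\spc,x)=G_x\rtimes\gen t$. Since
$\Theta\cap X_U=f\inv(U\cap\Sigma)$ is connected, Lemma~\ref{lem:lasso} shows
that $\pi_1(X_U,x)$ is the quotient of this group by the normal closure of
$t$. Now apply Lemma~\ref{lem:group}.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:box}
If $Y$ is a box, then $K_x(Y)\subset N_x$ for all $x\in X\spc$.
\end{proposition}

\begin{proof}
Call a non-empty connected open subset $V\subset Y$ \emph{good} if
$K_x(V)\subset N_x$ for all $x\in X_V\spc$. By~\eqref{eq:transport}, it is
enough to check this for one $x$. A box contained in a good set is good. Every
point $y\in Y$ has a good neighborhood: if $y\in\Sigma$, use
Lemma~\ref{lem:local}; otherwise take a box $V\subset Y\spc$, for which
$K_x(V)=1$.

\smallskip
\emph{Claim. If two good boxes $V_1$ and $V_2$ meet, then $V_1\cup V_2$ is
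good.}

\smallskip
The intersection $V_0:=V_1\cap V_2$ is a box. Choose $x\in X_{V_0}\spc$. By
Lemma~\ref{lem:nori}, $G_x\to\pi_1(X_{V_i},x)$ is surjective for $i=0,1,2$.
Since $V_1$ and $V_2$ are good, the projection $G_x\to G_x/N_x$ factors
through homomorphisms
$$
\varphi_i:\pi_1(X_{V_i},x)\to G_x/N_x\qquad(i=1,2).
$$
These agree on $\pi_1(X_{V_0},x)$, because $G_x$ maps onto that group. By the
Seifert-van Kampen theorem, they are induced by one homomorphism
$\pi_1(X_{V_1\cup V_2},x)\to G_x/N_x$. Its composite with
$G_x\to\pi_1(X_{V_1\cup V_2},x)$ is the projection. Hence
$K_x(V_1\cup V_2)\subset N_x$, and the claim is proved.

\smallskip
Suppose that $Y$ is not good. A null-homotopy has compact image, so some box
whose closure lies in $Y$ is not good. Write it as the union of two
overlapping boxes, by replacing a longest side with its first two thirds and
with its last two thirds. By the claim, one of these two boxes is not good.
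Repeating this, we obtain a decreasing sequence of boxes that are not good and
whose diameters tend to $0$. Their closures have a common point $y\in Y$.
A good neighborhood of $y$ contains one of these boxes, which is a
contradiction.
\end{proof}

\begin{lemma}\label{lem:factor}
Every continuous map $u:I^3\to Y$ can be written as $u=v\circ j$, where
$j:I^3\to B$ is a continuous map to a box and $v:B\to Y$ is a submersion.
\end{lemma}

\begin{proof}
Embed $Y$ in some $\R^k$, and let $r:T\to Y$ be the retraction of an open
tubular neighborhood; it is a submersion. We use the maximum norm on $\R^k$.
Choose $\varepsilon>0$ such that $T$ contains the $2\varepsilon$-neighborhood
of $u(I^3)$, and a polynomial map $p:\R^3\to\R^k$ with $|p-u|<\varepsilon$ on
$I^3$. Then $p$ maps some box $Q\supset I^3$ into the
$\varepsilon$-neighborhood of $u(I^3)$. Put
\[
B:=Q\times(-\varepsilon,\varepsilon)^k,\qquad
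v(s,e):=r(p(s)+e),\qquad
j(s):=(s,\,u(s)-p(s)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Lassos are trivial in $\pi_1(X,x)$, so $N_x\subset K_x(Y)$ by~\eqref{eq:conj}.

Conversely, let $g\in K_x(Y)$, and put $y:=f(x)$. Then $g=\partial a$ for some
$a\in\pi_2(X,F_y,x)$. Multiplying $a$ by the image of an element of
$\pi_2(X,x)$ does not change $\partial a$, so by hypothesis we may assume that
$f_*(a)=0$ in $\pi_2(Y,y)$. Represent $a$ by a map
$$
h:(\disc,\partial\disc,1)\to(X,F_y,x),
$$
and let $q:\disc\to\disc/\partial\disc\cong\partial I^3$ be the quotient map.
Since $f_*(a)=0$, we have $f\circ h=u\circ q$ for some continuous map
$u:I^3\to Y$. Write $u=v\circ j$ as in Lemma~\ref{lem:factor}, and form the
pull-back
$$
X':=\{(s,\xi)\in B\times X\mid v(s)=f(\xi)\}.
$$
Because $v$ is a submersion, $X'\to B$ is admissible with respect to
$v\inv(\Sigma)$, and the projection $w:X'\to X$ is a submersion.

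Consider the disc
$$
h':\disc\to X',\qquad h'(z):=(j(q(z)),\,h(z)).
$$
Its boundary lies in the single fiber $\{j(q(1))\}\times F_y$, where it
represents an element $g'$ with $w_*(g')=g$. By Proposition~\ref{prop:box}
applied to $X'\to B$, the element $g'$ lies in the group $N_{h'(1)}$ formed in
$X'$. Now $w$ is a diffeomorphism on each fiber, commutes with transport, and
carries lassos to lassos. Hence $w_*(N_{h'(1)})\subset N_x$, and so $g\in N_x$.
\end{proof}

It remains to justify the notation $N^{[\rho]}$ of the Introduction. This was
not needed above.

\begin{proposition}\label{prop:indep}
Let $\rho$ be a leashed disc around $\Sigma$ based at $f(x)$, and let
$\tilde\rho$ be a lift of $\rho$ based at $x$. Then $N(\tilde\rho)$ depends
only on the isotopy class of $\rho$.
\end{proposition}

\begin{proof}
Since the fibers are connected, a \emph{normal} subgroup of $\pi_1(F_y)$ is
specified without a base point. It can be transported along a path in $Y\spc$
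without choosing a lift, and the result depends only on the homotopy class of
the path. For $U$ standard and $y\in U\setminus\Sigma$, let $K(y,U)$ be the
kernel of $\pi_1(F_y)\to\pi_1(X_U)$.

Write $\rho=(\delta,\eta)$. Choose $\varepsilon\in(0,1)$ and a standard $U$
containing $\delta(\varepsilon\disc)$, and let $\eta^\varepsilon$ be the path
$\delta|_{[\varepsilon,1]}$ followed by $\eta$. The lasso
$\lambda(\tilde\rho)$ is the boundary of the lift of
$\delta|_{\varepsilon\disc}$, conjugated by the lift of $\eta^\varepsilon$. So
Lemma~\ref{lem:local} shows that $N(\tilde\rho)$ is the transport of
$K(\delta(\varepsilon),U)$ along $\eta^\varepsilon$. This description does not
involve the lift.

Let $\rho_t=(\delta_t,\eta_t)$ be an isotopy. The same $\varepsilon$ and $U$
serve for all $t$ near a given $t_0$. For such $t$, the path
$\eta_{t_0}^\varepsilon$ is homotopic in $Y\spc$ to
$\beta\,\eta_t^\varepsilon$, where $\beta$ is the path
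$s\mapsto\delta_s(\varepsilon)$ with $s$ running from $t_0$ to $t$. As $\beta$
lies in $U\setminus\Sigma$, it transports $K(\delta_{t_0}(\varepsilon),U)$ to
$K(\delta_t(\varepsilon),U)$ by~\eqref{eq:transport}. Thus the subgroup
attached to $\rho_t$ is locally constant in $t$, and hence constant.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We return to the notation of the Introduction, and assume (C1) and (C2).
Local triviality implies that $\Sing(f)\subset f\inv(\Sigma)$ and that the
fibers over $Y\spc$ are all diffeomorphic. By (C2), these fibers are non-empty
and connected.

Let us check that a set $\Xi$ with the property ($\Xi$) exists. Smooth
morphisms are open, so $\Xi_1:=Y\setminus f(X\setminus\Sing(f))$ is Zariski
closed. If $\Xi_1$ contained a hypersurface $D$, then $f\inv(D)$ would be
non-empty by (C2). It would therefore be a hypersurface of $X$ contained in
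$\Sing(f)$, contrary to (C1). Thus $\Xi_1$ has codimension at least $2$. For
$y\notin\Xi_0\cup\Xi_1$, the set $F_y\setminus\Sing(f)$ is non-empty and
Zariski open in the irreducible fiber $F_y$, so it is connected. We can
therefore take for $\Xi$ the union of $\Sigma\cap(\Xi_0\cup\Xi_1)$, the
singular locus of $\Sigma$, and the components of $\Sigma$ of codimension at
least~$2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $X^*:=f\inv(Y\spsh)\setminus\Sing(f)$. By ($\Xi$), the restriction
$X^*\to Y\spsh$ of $f$ is admissible with respect to $\Sigma\spsh$. Its part
over $Y\spc$ is the original bundle $X\spc\to Y\spc$. The leashed discs in
$X^*$ around the inverse image of $\Sigma\spsh$ are precisely the lifts of the
leashed discs around $\Sigma\spsh$; they are the ``transversal lifts''
of~\cite{S10}. Hence the group $N_{\tlb}$ of \S\ref{sec:fiber} is $\NNN$.

The Zariski closed set $X\setminus X^*$ has codimension at least $2$, by (C1)
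and because $f$ is a submersion outside $\Sing(f)$. So $X\setminus X^*$ and
$\Xi$ are stratified by finitely many submanifolds of real codimension at
least $4$. By general position,
\begin{equation}\label{eq:iso}
\pi_i(X^*,\tlb)\cong\pi_i(X,\tlb)\quad\text{and}\quad
\pi_i(Y\spsh,b)\cong\pi_i(Y,b)\qquad(i=1,2).
\end{equation}
The cross-section in (Z) factors the surjection $\pi_2(Z,b)\to\pi_2(Y,b)$
through $f_*:\pi_2(X,\tlb)\to\pi_2(Y,b)$, so $f_*$ is surjective.
By~\eqref{eq:iso}, Theorem~\ref{thm:top} applies to $X^*\to Y\spsh$ and gives
\[
\Ker(\iota_*)=\Ker\bigl(\pi_1(F_b,\tlb)\to\pi_1(X^*,\tlb)\bigr)
=N_{\tlb}=\NNN.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Lassos belong to $\Gamma$, so $\NNN\subset\RRR$. By~\eqref{eq:conj}, we have
$\RRR\subset\Ker(\iota_*)$. Theorem~\ref{thm:main} shows that these three
groups coincide. The rest of the exact sequence is Lemma~\ref{lem:nori} for
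$X^*\to Y\spsh$, combined with~\eqref{eq:iso}.
\end{proof}

\end{document}
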